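\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\re^n}
\newcommand{\zn}{\mathbb{Z}^n}
\newcommand{\cs}{\mathcal S}
\newcommand{\cd}{\mathcal D}
\newcommand{\ca}{\mathcal A}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\bspq}{B^{s,A}_{p,q}}
\newcommand{\fspq}{F^{s,A}_{p,q}}
\newcommand{\bp}{\bar p}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\nrm}[2]{\|\,#1\,|#2\|}

\newtheorem{MainThm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}[section]

\title[Anisotropic traces on submanifolds]{Traces of anisotropic
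Besov--Lizorkin--Triebel spaces on submanifolds\\ ---\,arbitrary dilations,
characteristic points and all borderline cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Besov and Lizorkin--Triebel spaces of an arbitrary expansive matrix, we
decide for all parameters whether the distributional trace exists on a compact
or algebraic smooth submanifold, of any dimension and in any position. The range
is always an approximation space. For linear subspaces the condition is explicit,
and we determine exactly when there is a bounded linear right inverse. Jordan
blocks produce borderline traces with $q>1$, and borderline cases with a linear
right inverse. For parabolic and milder anisotropies, and compact submanifolds
with arbitrary characteristic sets, the condition is expressed by the tangent
planes. There we also obtain an explicit trace norm and a linear right inverse
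for all but finitely many values of the smoothness.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the trace $\gamma\colon f\mapsto f|_\Gamma$ on a submanifold
$\Gamma\subset\rn$, acting on the anisotropic Besov and Lizorkin--Triebel spaces
$\bspq$ and $\fspq$. Here $A$ is any expansive matrix, that is, a real matrix
whose eigenvalues all have modulus greater than $1$. The spaces are defined in
Appendix~\ref{spaces-app}. We find all spaces on which $\gamma$ exists as a map
into $\cd'(\Gamma)$, and we find the range. No compatibility between $A$ and
$\Gamma$ is required.

The quasi-homogeneous spaces with anisotropy $a=(a_1,\dots,a_n)$ correspond to
$A=\operatorname{diag}(2^{a_1},\dots,2^{a_n})$. For these and for
$\Gamma=\{x_n=0\}$ the problem was solved by W.~Farkas, J.~Johnsen and W.~Sickel
\cite{FJS}. By their main theorem the trace exists precisely when
\begin{equation}\label{FJS-eq}
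 s\ge \tfrac{a_n}p+(a_1+\dots+a_{n-1})\bigl(\tfrac1p-1\bigr)_+ ,
\end{equation}
where equality requires $q\le1$ in the $B$-case and $p\le1$ in the $F$-case. The
range is then an approximation space.

Later work has added mixed norms \cite{JS}, boundaries of cylinders \cite{JMS}
and weights \cite{DR}. In these settings $\Gamma$ is invariant under the
dilations, at least in suitable local coordinates. This is no longer so for an
oblique subspace, or for a closed hypersurface in space-time, which always has
points that are characteristic for the heat operator. For isotropic spaces much
rougher sets have been treated; see H.~Triebel \cite{T2} and, recently,
A.~Y.~Chikalov \cite{Ch1,Ch3}.

\bigskip

Throughout, $\Gamma$ is a closed $C^\infty$-submanifold of $\rn$, without boundary
and of dimension $1\le d\le n-1$. It is assumed to be compact, or else contained
in the zero set of a non-zero polynomial. Its surface measure is $\sigma$. We put
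\begin{equation}\label{par-eq}
 b=|\det A|,\qquad t=2^sb^{-1/p},\qquad \bp=\max(1,p),\qquad
 \tfrac1{q'}=\bigl(1-\tfrac1q\bigr)_+ ,
\end{equation}
and define $p'$ like $q'$. With $Q_{jm}=A^{-j}(m+[0,1[^n)$ for $j\ge0$, $m\in\zn$,
let
\[
 \mu_j(H)=\nrm{(\sigma(H\cap Q_{jm}))_{m\in\zn}}{\ell_{p'}}
 \qquad\text{for compact } H\subset\Gamma .
\]
The approximation spaces $\ca^s_{p,q}(\Gamma)$ are introduced in
Definition~\ref{A-defn}.

\begin{MainThm}\label{main1}
For every expansive matrix $A$ these three properties are equivalent:
\begin{itemize}
\item[\textup{(a)}] $f\mapsto f|_\Gamma$ is continuous from $C_0^\infty(\rn)$,
 with the quasi-norm of $\bspq$, into $\cd'(\Gamma)$;
\item[\textup{(b)}] $\gamma$ is defined on all of $\bspq$ and maps it
 continuously \textbf{onto} $\ca^s_{p,q}(\Gamma)$;
\item[\textup{(c)}] $(t^{-j}\mu_j(H))_{j\ge0}\in\ell_{q'}$ for every compact
 $H\subset\Gamma$.
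\end{itemize}
The same is true of $\fspq$, with $\ca^s_{p,p}(\Gamma)$ in \textup{(b)} and
$\ell_{p'}$ in \textup{(c)}.
\end{MainThm}

To make this explicit, let $\Lambda=\bigwedge^dA$ be the map induced by $A$ on
$d$-vectors, and let $\pm\tau(x)$ be the unit tangent $d$-vectors of $\Gamma$ at
$x$. The Jacobian of $A^j|_\Gamma$ is
\[
 J_j(x)=|\Lambda^j\tau(x)| .
\]
If $\Gamma$ is a linear subspace, then $J_j$ is constant. By the Jordan form of
$\Lambda$ there are then a unique $\alpha>0$ and a unique integer $\kappa\ge0$
with
\begin{equation}\label{ak-eq}
 J_j\sim 2^{j\alpha}(1+j)^\kappa;\qquad\text{we set}\quad
 s_0=\frac{\log_2b}{p}-\frac{\alpha}{\bp}.
\end{equation}

\begin{MainThm}\label{main2}
Let $A$ be any expansive matrix and $\Gamma$ any linear subspace with
$1\le d\le n-1$.
\begin{itemize}
\item[\textup{(i)}] \textup{(a)--(c)} hold if, and only if, either $s>s_0$, or
$s=s_0$ and
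\begin{alignat*}{2}
 &q\le1\quad\text{or}\quad 1-\tfrac1q<\tfrac\kappa{\bp}
   &\qquad&\text{for }\bspq,\\
 &p\le1\quad\text{or}\quad p<1+\kappa &&\text{for }\fspq .
\end{alignat*}
\item[\textup{(ii)}] When they hold, $\gamma$ has a bounded \textbf{linear} right
inverse on its range if, and only if, either $s>s_0$, or $\kappa\ge1$ and
$1\le p<\infty$.
\end{itemize}
\end{MainThm}

In the setting of \cite{FJS} one has $\kappa=0$, and $s_0$ is the right-hand side
of \eqref{FJS-eq}, so their main theorem is a special case. When $\kappa\ge1$, two
familiar features of the borderline disappear. Traces may exist for $q>1$ in the
$B$-case and for $p>1$ in the $F$-case. Moreover, the obstruction to linear
extension found by J.~Peetre \cite{Pe} and by V.~I.~Burenkov and M.~L.~Gol'dman
\cite{BG} is absent for $1\le p<\infty$.

Curvature has other effects. For $a=(1,\dots,1,2)$ and $1<p<\infty$, the space
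$F^{2/p,A}_{p,q}$ has a trace on a compact hypersurface exactly when the logarithm
of the length of the spatial part of the unit normal is integrable. On the unit
sphere there is a single value of $p$ for which no borderline Besov space has a
trace, however small $q$ is. For parabolic and milder anisotropies, and all
compact $\Gamma$, Theorem~\ref{lin-thm} gives a trace norm with no infimum in it
and a linear right inverse, provided $s$ avoids at most $\binom nd$ values.

Section~\ref{gen-sect} contains the definitions and the two estimates behind Main
Theorem~\ref{main1}. Linear subspaces are discussed in Section~\ref{flat-sect} and
characteristic points in Section~\ref{char-sect}. Most proofs are collected in
Section~\ref{proof-sect}. Further comparisons with earlier work follow the
individual statements.

\begin{rem}
We allow all $s\in\re$ and $0<p,q\le\infty$, with $p<\infty$ for $\fspq$. The
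letter $X$ stands for either space. We put $q_*=q$ if $X=\bspq$, and $q_*=p$ if
$X=\fspq$.
\end{rem}

\section{Generic properties of the trace}\label{gen-sect}

\subsection{The working definition}
Let $f=\sum_{j\ge0}\Delta_jf$ be the Littlewood--Paley decomposition from
Appendix~\ref{spaces-app}. As in \cite{FJS} we set
\begin{equation}\label{work-eq}
 \gamma f=\sum_{j=0}^\infty(\Delta_jf)|_\Gamma
\end{equation}
if the series converges in $\cd'(\Gamma)$. Its partial sums are restrictions of
mollifications of $f$. Hence $\gamma f=f|_\Gamma$ for bounded continuous $f$.

\subsection{Approximation spaces}
The Euclidean structure is chosen so that $|Ax|\ge\theta|x|$ for some $\theta>1$;
see Appendix~\ref{notation-app}. We fix $r$, $L$ and an integer $K$ such that
\begin{equation}\label{K-eq}
 0<r<\min(1,p,q),\qquad \theta^L>b,\qquad
 \|A\|^{L/r}\theta^{-K}\le 2^{-1-|s|}b^{-1/p}.
\end{equation}
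Note that $L>n$. Let $\Gamma_j=A^j\Gamma$ and
$Z_j=\{m\in\zn\mid\dist(m,\Gamma_j)<n\}$. For a function $h$ on $\Gamma$ put
\begin{gather*}
 [h]_{jm}=\inf\bigl\{\nrm{u}{C^K(\rn)}\bigm| u=h\circ A^{-j}\text{ on }
 \Gamma_j\cap B(m,n)\bigr\},\\
 \cn_j(h)=\nrm{([h]_{jm})_{m\in Z_j}}{\ell_p}.
\end{gather*}
Functions with $\cn_j(h)<\infty$ take the place of the entire functions of
exponential type in \cite{FJS}.

\begin{defi}\label{A-defn}
The space $\ca^s_{p,q}(\Gamma)$ consists of the sums $g=\sum_{j\ge0}h_j$,
convergent in $L_{1,\mathrm{loc}}(\Gamma)$, for which
$\nrm{(t^j\cn_j(h_j))_j}{\ell_q}$ is finite. The quasi-norm of $g$ is the infimum
of this quantity over all such representations.
\end{defi}

Since $|h|\le[h]_{jm}$ on $\Gamma\cap Q_{jm}$, H\"older's inequality gives
\begin{equation}\label{L1-eq}
 \sum_j\int_H|h_j|\,d\sigma\le\sum_j\mu_j(H)\cn_j(h_j)
 \le\nrm{(t^{-j}\mu_j(H))}{\ell_{q'}}\,\nrm{(t^j\cn_j(h_j))}{\ell_q}.
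\end{equation}
So under (c) the convergence is automatic, and
$\ca^s_{p,q}(\Gamma)\hookrightarrow L_{1,\mathrm{loc}}(\Gamma)$. The following
estimate holds for all parameters.

\begin{prop}\label{tr-prop}
For $f\in X$ and $h_j=(\Delta_jf)|_\Gamma$ one has
\[
 t^j\cn_j(h_j)\le c\,2^{js}\nrm{\Delta_jf}{L_p},\qquad
 \nrm{(t^j\cn_j(h_j))_j}{\ell_{q_*}}\le c\,\nrm fX .
\]
\end{prop}

\begin{rem}
Explicit forms of $\cn_j$ are given in \eqref{Nflat-eq} and \eqref{Ncurv-eq}. In
general, Main Theorem~\ref{main1} shows that under (c) the space is independent of
large $K$, so $C^K$ may be replaced by $C^{K-1,1}$. By C.~Fefferman's finiteness
theorem \cite{Fe}, the local norms are then determined, up to constants, by the
values of $h$ on subsets of $\Gamma$ of bounded cardinality. We do not use this.
\end{rem}

\subsection{Extension}
The manifolds $\Gamma_j$ may fold arbitrarily sharply as $j\to\infty$. They
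nevertheless leave holes of a fixed size, and this replaces the invariance of
$\Gamma$ under $A$.

\begin{lem}\label{hole-lem}
There is an $\epsilon_0>0$ such that for all $j\ge0$ and $m\in\zn$ the cube
$m+[0,1[^n$ contains a ball $B(z_{jm},2\epsilon_0)$ disjoint from $\Gamma_j$.
\end{lem}

Take $0\le\chi\in C_0^\infty(B(0,n))$, positive on $[0,1]^n$, with
$\sum_m\chi(\cdot-m)=1$. Take also functions
$\eta_\beta\in C_0^\infty(B(0,\epsilon_0))$ biorthogonal to the monomials
$z^\beta$, $|\beta|<K$. For $u\in C^K(B(m,n))$ let
\[
 \Theta_{jm}u=\chi(\cdot-m)u-\sum_{|\beta|<K}\eta_\beta(\cdot-z_{jm})
 \int(z-z_{jm})^\beta\chi(z-m)u(z)\,dz .
\]
This function is supported in $B(m,n)$ and equals $\chi(\cdot-m)u$ on $\Gamma_j$.
Its moments of order $<K$ vanish, and its $C^K$-norm is at most
$c\nrm u{C^K(B(m,n))}$.

\begin{prop}\label{ext-prop}
Let $u_{jm}\in C^K(B(m,n))$ have norm $\lambda_{jm}$, for $j\ge0$ and $m\in Z_j$.
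Suppose that
\[
 \|\lambda\|:=\bigl\|\,\bigl(t^j\nrm{(\lambda_{jm})_m}{\ell_p}\bigr)_j\,
 \big|\ell_{q_*}\bigr\|<\infty ,
\]
and put $f_j=\sum_{m\in Z_j}(\Theta_{jm}u_{jm})\circ A^j$. Then $f=\sum_jf_j$
converges in $\cs'(\rn)$, and $\nrm fX\le c\|\lambda\|$. If \textup{(c)} holds,
then $\gamma f=\sum_jf_j|_\Gamma$.
\end{prop}

\begin{rem}
For isotropic spaces, conditions like (c) are known to govern traces in
$L_1(\mu)$ for Radon measures $\mu$. See H.~Triebel \cite[Sect.~9]{T2}, and the
inequality of L.~I.~Hedberg and T.~Wolff \cite{HW}. The use of almost disjoint
subsets of the cubes to remove $q$ in the $F$-case is due to M.~Frazier and
B.~Jawerth \cite{FJ}. Moments were corrected outside the given set by H.~Triebel
and H.~Winkelvoss \cite{TW}. Lemma~\ref{hole-lem} makes these devices available
for every $A$.
\end{rem}

\section{The borderline cases for linear subspaces}\label{flat-sect}

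In this section $\Gamma$ is a linear subspace, identified isometrically with
$\re^d$, and $\|\cdot\|_p$ is the quasi-norm of $L_p(\Gamma)$. Put
\begin{gather*}
 \Omega_j=\{\xi\in\Gamma\mid |\xi\cdot x|\le|A^jx|\text{ for all }x\in\Gamma\},
 \qquad w_j=t^jJ_j^{1/p},\\
 \cp_j=\{h\in L_p(\Gamma)\cap\cs'(\Gamma)\mid\supp\hat h\subset\Omega_j\},\qquad
 E_j(g)=\inf_{h\in\cp_j}\|g-h\|_p .
\end{gather*}
The ellipsoids $\Omega_j$ need not be generated by the powers of one matrix.

\begin{thm}\label{flat-thm}
Suppose that \textup{(c)} holds for $\bspq$. Then $\ca^s_{p,q}(\Gamma)$ consists
of the sums
\begin{equation}\label{rep-eq}
 g=\sum_{j\ge0}h_j,\qquad h_j\in\cp_j,\qquad
 \nrm{(w_j\|h_j\|_p)_j}{\ell_q}<\infty ,
\end{equation}
and the infimum of the last quantity is an equivalent quasi-norm. Moreover, with
equivalent quasi-norms, the space is
\begin{itemize}
\item[\textup{(i)}] the set of $g$ with
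 $\|g\|_p+\nrm{(w_jE_j(g))_j}{\ell_q}<\infty$, if $s>s_0$ or $p<1$;
\item[\textup{(ii)}] the set of $g$ with
 $\|g\|_p+\nrm{(2^{i(\kappa/p-1/q')}E_{2^i}(g))_{i\ge0}}{\ell_q}<\infty$, if
 $s=s_0$, $\kappa\ge1$ and $1\le p<\infty$;
\item[\textup{(iii)}] $L_p(\Gamma)$, or $C_{\mathrm b}(\Gamma)$ for $p=\infty$,
 in the remaining cases.
\end{itemize}
\end{thm}

For $A=\operatorname{diag}(2^{a_1},\dots,2^{a_n})$ the map $\Lambda$ is diagonal,
so $\kappa=0$. Then $\alpha$ is the maximum of $\sum_{i\in I}a_i$ over the sets
$I$ for which the coordinate projection $\Gamma\to\re^I$ is bijective. If moreover
$\Gamma=\{x_n=0\}$, then $\Omega_j=\{|\xi'|_{a'}\le2^j\}$ in the notation of
\cite{FJS}, and $w_j=2^{j(s-a_n/p)}$. Thus \eqref{rep-eq} is exactly the
definition of their space $A^{s-a_n/p,a'}_{p,q}$.

The simplest non-diagonal example is $Ax=2x+\frac12(x_2,\dots,x_n,0)$. For a
hyperplane with unit normal $\nu$ one always has
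\begin{equation}\label{normal-eq}
 J_j=b^j|(A^*)^{-j}\nu| .
\end{equation}
So $\{x_i=0\}$ has $\alpha=n-1$ and $\kappa=n-i$, and Main Theorem~\ref{main2}
gives

\begin{cor}
For this matrix and $1<p<\infty$, the space $F^{1/p,A}_{p,q}$ has a trace on
$\{x_i=0\}$ if, and only if, $p<n-i+1$. The trace then has a bounded linear right
inverse.
\end{cor}

\begin{rem}
Case (iii) goes back to \cite{Pe,BG}. Those papers also exclude linear right
inverses for coordinate hyperplanes when $1\le p<\infty$ and $q=1$. Chikalov
\cite{Ch2} has extended the isotropic form of that result to metric spaces; like
Step~5 in Section~\ref{flat-pf}, his proof uses a gliding hump. The other
borderline cases were left as a question in \cite[Sect.~3.2]{FJS}, and they are
contained in Main Theorem~\ref{main2}(ii). The grouping of indices behind case
(ii) is familiar from limiting real interpolation; cf.\ F.~Cobos and T.~K\"uhn
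\cite{CK}. For isotropic spaces defined by differences, traces on subspaces were
determined by C.~Schneider \cite{Sch}.
\end{rem}

\section{Submanifolds with characteristic points}\label{char-sect}

Here $\Gamma$ is compact, and we assume
\begin{equation}\label{mild-eq}
 \sup_{j\ge0}\|A^j\|\,\|A^{-j}\|^2<\infty .
\end{equation}
In the quasi-homogeneous case this means $\max a_i\le2\min a_i$, which includes
the parabolic anisotropy. Nothing is assumed about the tangent planes.

Fix finitely many parametrisations $\Phi_i$ of $\Gamma$, defined near the closure
of $B(0,2)\subset\re^d$, such that the sets $\Phi_i(B(0,1))$ cover $\Gamma$. For
$x=\Phi_i(y)$ with $|y|<1$, let $T=T_j(y)$ be a $d\times d$ matrix for which
$A^jD\Phi_i(y)T$ is an isometry. It is unique up to an orthogonal factor on the
right. Put
\[
 |h|_j(x)=\max\bigl|D_v^\beta\,h(\Phi_i(y+Tv))|_{v=0}\bigr| ,
\]
with the maximum over $|\beta|\le K$ and over all such $i$ and $T$.

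\begin{thm}\label{crit-thm}
Under \eqref{mild-eq} one has, uniformly in $j$,
\begin{gather}
 \mu_j(\Gamma)\sim\nrm{J_j^{-1/\bp}}{L_{p'}(\Gamma)},\label{mu-eq}\\
 \cn_j(h)\sim\bigl\|\,\bigl(\sup\nolimits_{\Gamma\cap Q_{jm}}|h|_j\bigr)_m\,
 \big|\ell_p\bigr\|\qquad\text{for }h\in C^K(\Gamma).\label{Ncurv-eq}
\end{gather}
Hence $X$ has a trace on $\Gamma$ if, and only if,
$\bigl(t^{-j}\nrm{J_j^{-1/\bp}}{L_{p'}(\Gamma)}\bigr)_j\in\ell_{q_*'}$.
\end{thm}

\begin{cor}\label{par-cor}
Let $a=(1,\dots,1,2)$ and $1<p<\infty$, and let $\Gamma$ be a compact
hypersurface with unit normal $\nu=(\nu',\nu_n)$. Then $\fspq$ has a trace on
$\Gamma$ exactly in the following cases:
\begin{itemize}
\item $s>\frac2p$;
\item $s=\frac2p$ and $\log|\nu'|\in L_1(\Gamma)$;
\item $\frac1p<s<\frac2p$ and $|\nu'|^{s-2/p}\in L_{p'}(\Gamma)$.
\end{itemize}
\end{cor}

\begin{cor}\label{sph-cor}
Let $a=(1,\dots,1,2)$ and $s_1=\max(\frac1p,\frac{n+1}p-n+1)$. Then $X$ has a
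trace on the unit sphere if, and only if, either $s>s_1$, or $s=s_1$, $q_*\le1$
and $p\ne\frac n{n-1}$.
\end{cor}

We next remove the infimum from Definition~\ref{A-defn}. Call $s$
\emph{exceptional} if $t|\lambda|^{1/\bp}=1$ for some eigenvalue $\lambda$ of
$\Lambda$. In Corollary~\ref{par-cor} the exceptional values are $\frac1p$ and
$\frac2p$. For all other $s$ there is an invariant splitting
$\bigwedge^d\rn=W_+\oplus W_-$, where the eigenvalues satisfy
$t|\lambda|^{1/\bp}>1$ on $W_+$ and $t|\lambda|^{1/\bp}<1$ on $W_-$. Let $\omega$
be a smooth even function on the unit sphere of $\bigwedge^d\rn$, equal to $1$
near $W_+$ and to $0$ near $W_-$. Set
\[
 \tau_j=\Lambda^j\tau/J_j,\qquad \omega_j=\omega(\tau_j).
\]
Let $(\zeta_i)$ be a smooth partition of unity subordinate to the sets
$\Phi_i(B(0,1))$. Let $\phi(v)=\phi_0(|v|^2)$, with $\phi_0$ smooth, have
sufficiently small support, integral $1$, and vanishing moments of orders
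$1,\dots,K-1$. With $y_i=\Phi_i^{-1}(x)$ define
\begin{equation}\label{S-eq}
 S_jg(x)=\sum_i\zeta_i(x)\int_{\re^d} g\bigl(\Phi_i(y_i+T_j(y_i)v)\bigr)\phi(v)\,dv .
\end{equation}
Finally put $R_0=\omega_0S_0$ and $R_j=\omega_jS_j-\omega_{j-1}S_{j-1}$ for
$j\ge1$. The purpose of $\omega_j$ is to start the decomposition, at each point
$x$, near the level where $t^jJ_j(x)^{1/\bp}$ is smallest.

\begin{thm}\label{lin-thm}
Assume \eqref{mild-eq} and \textup{(c)}, and let $s$ be non-exceptional. A
function $g\in L_1(\Gamma)$ belongs to $\gamma(X)$ if, and only if,
\[
 \nrm{(t^j\cn_j(R_jg))_j}{\ell_{q_*}}<\infty .
\]
This is an equivalent quasi-norm on $\ca^s_{p,q_*}(\Gamma)$, and $\gamma$ has a
bounded linear right inverse.
\end{thm}

\begin{rem}
Formula \eqref{mu-eq} may fail as soon as \eqref{mild-eq} does. For the unit
circle, $a=(1,a_2)$ with $a_2>2$, and $p\le1$, the arcs at the poles give
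$\mu_j(\Gamma)\sim2^{-ja_2/2}$, whereas $\sup J_j^{-1}=2^{-j}$. Main
Theorem~\ref{main1} still applies, and gives the borderline
$s=\frac{1+a_2}p-\frac{a_2}2$. For curved $\Gamma$ we do not decide whether a
\emph{linear} right inverse exists in the cases outside Theorem~\ref{lin-thm}.
\end{rem}

\begin{rem}
Traces of anisotropic Sobolev spaces on smooth surfaces were studied by
S.~V.~Uspenskii \cite{Us}. Non-degenerate characteristic points in the Heisenberg
group were treated by H.~Bahouri, J.-Y.~Chemin and C.-J.~Xu \cite{BCX}. The
ellipsoids $y+T_j(y)B(0,1)$ are akin to the ellipsoid covers of W.~Dahmen,
S.~Dekel and P.~Petrushev \cite{DDP}.
\end{rem}

\section{Remaining proofs}\label{proof-sect}

\subsection{The assertions in Section~\ref{gen-sect}}

\subsubsection{Proof of Lemma~\ref{hole-lem}}
Let $Q=m+[0,1]^n$, and let $Q'$ be the concentric cube of half the side length.
Taylor's formula and the equivalence of norms on polynomials of degree $<N$ give
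\[
 \nrm G{C^N(Q)}\le c_N\bigl(\sup_{Q'}|G|+\max_{|\beta|=N}\sup_Q|D^\beta G|\bigr).
\]
Suppose that $G$ vanishes on $Q\cap\Gamma_j$, that $\nrm G{C^N(Q)}=1$, and that
its derivatives of order $N\ge1$ are bounded by $1/(2c_N)$. Then
$|G(z)|\ge1/(2c_N)$ for some $z\in Q'$. So $G$ has no zeros in a ball around $z$
whose radius depends only on $n$ and $N$. It remains to find $G$.

If a polynomial $P\ne0$ vanishes on $\Gamma$, take $N>\deg P$ and a multiple of
$P\circ A^{-j}$.

If $\Gamma$ is compact, there are $\varrho>0$ and finitely many
$P\in C_0^\infty(\rn)$ such that for each $x_0\in\Gamma$ one of them vanishes on
$\Gamma\cap B(x_0,\varrho)$ and has $|\nabla P(x_0)|\ge1$. Let $A^jx_0\in Q$. For
large $j$ the function $P\circ A^{-j}$ vanishes on $Q\cap\Gamma_j$. Its gradient
at $A^jx_0$ has length at least $\|A\|^{-j}$, and its derivatives of order $N$ are
$O(\theta^{-jN})$. If $\theta^N>\|A\|$, a multiple of it therefore serves as $G$
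for all $j\ge j_0$, with $j_0$ independent of $m$. For $j<j_0$ only finitely many
cubes meet $\Gamma_j$, and $\Gamma_j$ is closed and nowhere dense. \qed

\medskip

We note a consequence. Let $O_{jm}=A^{-j}B(z_{jm},\epsilon_0)\subset Q_{jm}$; this
set has measure $cb^{-j}$. If $x\in O_{jm}$ and $m\in Z_j$, then
$\epsilon_0\le\dist(A^jx,\Gamma_j)\le2n$. On the other hand
$\dist(A^{j+1}x,\Gamma_{j+1})\ge\theta\dist(A^jx,\Gamma_j)$ for all $j$. Hence the
sets $O_{jm}$ with $j\ge0$, $m\in Z_j$ have bounded overlap. Write
$\mathbf X=\ell_q(L_p)$ in the $B$-case and $\mathbf X=L_p(\ell_q)$ in the
$F$-case. For any numbers $\lambda_{jm}\ge0$ we obtain
\begin{equation}\label{G-eq}
 \nrm{(G_j)}{\mathbf X}\sim\|\lambda\|,\qquad\text{where}\quad
 G_j=2^{js}\sum_{m\in Z_j}\lambda_{jm}1_{O_{jm}} .
\end{equation}
In the $B$-case this is immediate. In the $F$-case the bounded overlap allows one
to replace $\ell_q$ by $\ell_p$ at each point.

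\subsubsection{Proof of Proposition~\ref{tr-prop}}
The function $(\Delta_jf)\circ A^{-j}$ has its spectrum in the unit ball. After
multiplication by a cut-off it is admissible in the definition of $[h_j]_{jm}$. By
\eqref{P-eq} and \eqref{M-eq},
\[
 [h_j]_{jm}^r\le c\,\cm(|\Delta_jf|^r)(x)\qquad\text{for }x\in Q_{jm}.
\]
With $\lambda_{jm}=[h_j]_{jm}$ this gives
$G_j\le c\,2^{js}(\cm|\Delta_jf|^r)^{1/r}$. Both inequalities now follow from
\eqref{G-eq} and \eqref{FS-eq}. \qed

\medskip

Together with \eqref{L1-eq}, this shows that under (c) the operator $\gamma$ is
defined on $X$ and is continuous into
$\ca^s_{p,q_*}(\Gamma)\hookrightarrow L_{1,\mathrm{loc}}(\Gamma)$.

\subsubsection{Proof of Proposition~\ref{ext-prop}}
Let $\rho=\Theta_{jm}u_{jm}$ and $z=A^jx-m$. We claim that
\begin{equation}\label{atom-eq}
 |\Delta_k(\rho\circ A^j)(x)|\le
 c\lambda_{jm}\bigl(\|A\|^{L/r}\theta^{-K}\bigr)^{|j-k|}(1+|z|)^{-L/r}.
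\end{equation}
For $k>j$ the left side is $|\int\varphi(y)\rho(A^jx-A^{j-k}y)\,dy|$, with
$\varphi$ as in Appendix~\ref{spaces-app}. All moments of $\varphi$ vanish, so we
may subtract the Taylor polynomial of $\rho$ of degree $K-1$ at $A^jx$. The
remainder is at most $c\lambda_{jm}\theta^{-K(k-j)}|y|^K$, and it is zero unless
$|y|\ge|z|-n$. This gives \eqref{atom-eq}.

For $k\le j$ the left side is
$b^{k-j}|\int\varphi(A^{k-j}z-A^{k-j}y)\rho(m+y)\,dy|$, with $\psi$ in place of
$\varphi$ if $k=0$. Now we expand $\varphi$ and use the moments of $\rho$. The
result is at most $c\lambda_{jm}\theta^{-K(j-k)}(1+|A^{k-j}z|)^{-L/r}$. Since
$1+|z|\le\|A\|^{j-k}(1+|A^{k-j}z|)$, the claim follows.

For $k=0$ and $x=0$, the last computation applies to any Schwartz function in
place of $\psi$. As $\lambda_{jm}\le t^{-j}\|\lambda\|$, it shows by \eqref{K-eq}
that $\sum f_j$ converges in $\cs'$. Next, \eqref{atom-eq}, \eqref{K-eq} and
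\eqref{M-eq} give
\begin{equation}\label{fj-eq}
\begin{split}
 2^{ks}|\Delta_kf_j(x)|&\le c\,2^{-|j-k|}2^{js}
 \Bigl(\sum_m\lambda_{jm}^r(1+|A^jx-m|)^{-L}\Bigr)^{1/r}\\
 &\le c\,2^{-|j-k|}\bigl(\cm(G_j^r)(x)\bigr)^{1/r}.
\end{split}
\end{equation}
Convolution with the sequence $2^{-|j|}$ is bounded on $\mathbf X$. So
\eqref{FS-eq} and \eqref{G-eq} yield $\nrm fX\le c\|\lambda\|$.

Assume (c). Each $f_j$ is bounded and continuous, so $\gamma f_j=f_j|_\Gamma$. We
must show that $\gamma f^N\to0$ for $f^N=\sum_{j>N}f_j$. If $q_*<\infty$, then
$f^N\to0$ in $X$ by the estimate just proved. If $q_*=\infty$, then \eqref{L1-eq},
Proposition~\ref{tr-prop} and \eqref{fj-eq} give
\[
 \int_H|\gamma f^N|\,d\sigma\le c\|\lambda\|\sum_kt^{-k}\mu_k(H)\min(1,2^{k-N}).
\]
This tends to $0$, because now $(t^{-k}\mu_k(H))\in\ell_1$. \qed

\subsubsection{Proof of Main Theorem~\ref{main1}}
For (c)$\implies$(b) only the surjectivity remains. Given $g=\sum h_j$ as in
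Definition~\ref{A-defn}, choose extensions $u_{jm}$ of $h_j\circ A^{-j}$ with norm
at most $2[h_j]_{jm}$. Then $f_j|_\Gamma=h_j$. So Proposition~\ref{ext-prop} gives
$f\in X$ with $\gamma f=g$ and $\nrm fX\le c\nrm{(t^j\cn_j(h_j))}{\ell_{q_*}}$.

If (b) holds, the partial sums of \eqref{work-eq}, applied to a test function, are
continuous functionals on $X$ that converge pointwise. The Banach--Steinhaus
theorem gives (a).

Assume (a), and take $\zeta\in C_0^\infty(\Gamma)$ with $\zeta\ge1_H$. Apply
Proposition~\ref{ext-prop} to constant functions $u_{jm}=\lambda_{jm}\ge0$, of
which only finitely many are non-zero. Then $f\in C_0^\infty(\rn)$, and
$f\ge c\sum\lambda_{jm}1_{Q_{jm}}$ on $\Gamma$. Therefore
\[
 \sum_j\sum_{m\in Z_j}\lambda_{jm}\,\sigma(H\cap Q_{jm})
 \le c\int_\Gamma f\zeta\,d\sigma\le c'\nrm fX\le c''\|\lambda\| .
\]
The supremum of the left side over $\|\lambda\|\le1$ equals
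$\nrm{(t^{-j}\mu_j(H))}{\ell_{q_*'}}$, so (c) holds. \qed

\subsection{The assertions on linear subspaces}\label{flat-pf}
We prove Theorem~\ref{flat-thm} and Main Theorem~\ref{main2} together. Choose
$d\times d$ matrices $D_j$ with $|D_jx|=|A^jx|$ for $x\in\Gamma=\re^d$. Then
$|\det D_j|=J_j$, and $\Omega_j$ is the image of the closed unit ball under
$D_j^*$. Also
\[
 \theta\Omega_j\subset\Omega_{j+1},\qquad \theta^dJ_j\le J_{j+1}\le\|A\|^dJ_j .
\]
By \eqref{ak-eq},
\begin{equation}\label{delta-eq}
 \delta_j:=t^{-j}J_j^{-1/\bp}\sim2^{-j(s-s_0)}(1+j)^{-\kappa/\bp},\qquad
 \delta_jw_j=J_j^{1/p-1/\bp}.
\end{equation}
Nikol'skij's inequality, rescaled by $D_j$, gives
\begin{equation}\label{Nik-eq}
 \|h\|_\infty\le cJ_j^{1/p}\|h\|_p,\qquad
 \|h\|_{\bp}\le c\,\delta_jw_j\|h\|_p\qquad\text{for }h\in\cp_j .
\end{equation}
Take $e\in\cs(\re^d)$ with spectrum in the unit ball and $\hat e(\xi)=1$ for
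$|\xi|\le\theta^{-1/2}$. Put $e_j=J_j\,e(D_j\cdot)$, $P_jg=e_j*g$ and $P_{-1}=0$.
Then $e_j\in\cp_j$, and $P_j$ is the identity on $\cp_k$ for $k<j$. The $P_j$ are
uniformly bounded on $L_{\bp}$.

\medskip\noindent\emph{Step 1. The condition for existence.}
Let $H$ be a closed ball in $\Gamma$. We have
$\sigma(\Gamma\cap Q_{jm})\le c/J_j$. Moreover at most $c_HJ_j$ of the $Q_{jm}$
meet $H$. Indeed, choose a point of $A^jH$ in each of the corresponding unit
cubes. The unit balls of $\Gamma_j$ around these points have bounded overlap, and
they lie in the image under $A^j$ of the $1$-neighbourhood of $H$ in $\Gamma$.

Since $\sum_m\sigma(H\cap Q_{jm})=\sigma(H)$, these two bounds and H\"older's
inequality give $\mu_j(H)\sim J_j^{-1/\bp}$. So (c) means
$(\delta_j)\in\ell_{q_*'}$. By \eqref{delta-eq} this is Main
Theorem~\ref{main2}(i). From now on (c) is assumed.

\medskip\noindent\emph{Step 2. The range.}
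For $h$ with spectrum in $\Omega_j$,
\begin{equation}\label{Nflat-eq}
 t^j\cn_j(h)\sim w_j\|h\|_p .
\end{equation}
The lower bound for $\cn_j(h)$ follows from $\sigma(\Gamma\cap Q_{jm})\le c/J_j$.
For the upper bound use the extension $h\circ A^{-j}\circ\pi_j$, where $\pi_j$ is
the orthogonal projection onto $\Gamma_j$. Estimate it near $m$ by \eqref{P-eq} on
$\Gamma_j$ with exponent $p$, and sum over $m\in Z_j$. For $p=\infty$ use the
exponent $1$ and take the supremum.

So every series \eqref{rep-eq} is admissible in Definition~\ref{A-defn}; it
converges in $L_{\bp}$ by \eqref{Nik-eq}. Conversely, each
$g\in\ca^s_{p,q}(\Gamma)$ equals $\gamma f$ for an $f\in\bspq$ of comparable
quasi-norm. By the Paley--Wiener--Schwartz theorem $(\Delta_jf)|_\Gamma$ has its
spectrum in $\Omega_j$. So Proposition~\ref{tr-prop} gives a representation
\eqref{rep-eq}.

Write $\ca=\ca^s_{p,q_*}(\Gamma)$. We claim that $\gamma\colon X\to\ca$ has a
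bounded linear right inverse if, and only if, there are linear maps
$R_j\colon\ca\to\cp_j$ with
\begin{equation}\label{R-eq}
 \sum_jR_jg=g,\qquad \nrm{(w_j\|R_jg\|_p)_j}{\ell_{q_*}}\le c\,\nrm g\ca .
\end{equation}
Given a right inverse $\mathcal E$, take $R_jg=(\Delta_j\mathcal Eg)|_\Gamma$.
Given the $R_j$, apply Proposition~\ref{ext-prop} to
$u_{jm}=(R_jg)\circ A^{-j}\circ\pi_j$. Thus only $q_*$ matters, and we write $q$
for it in the rest of this proof.

\medskip\noindent\emph{Step 3. Parts \textup{(i)--(iii)} of
Theorem~\ref{flat-thm}.}
In case (i), $w_j\sim2^{j\epsilon}(1+j)^{\kappa/p}$ with
$\epsilon=s-s_0+\alpha(\frac1p-\frac1{\bp})>0$. For $g$ as in \eqref{rep-eq} one
has $E_j(g)^r\le\sum_{k>j}\|h_k\|_p^r$, and the geometric growth of $w_j$ gives one
inequality. For the other, take as $h_j$ the successive differences of nearly best
approximations. Their series converges to $g$ in $L_p$, hence also in $L_{\bp}$ by
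\eqref{Nik-eq}.

In case (iii), $w_j\sim1$ and $q\le1$, so \eqref{rep-eq} converges absolutely in
$L_p$ or $C_{\mathrm b}$. Conversely, for $g$ in this space choose $j_0<j_1<\dots$
with $\|g-P_{j_i}g\|_p\le2^{-i}\|g\|_p$, and take differences.

In case (ii), $w_j\sim(1+j)^{\kappa/p}$ and
$\epsilon:=\frac\kappa p-\frac1{q'}>0$. Let $I_i=\{j\mid2^i<j\le2^{i+1}\}$. Given
\eqref{rep-eq}, let $c_i$ be the $\ell_q$-norm of $(w_j\|h_j\|_p)_{j\in I_i}$. By
H\"older's inequality,
\[
 2^{i\epsilon}E_{2^i}(g)\le2^{i\epsilon}\sum_{l\ge i}\sum_{j\in I_l}\|h_j\|_p
 \le c\sum_{l\ge i}2^{(i-l)\epsilon}c_l ,
\]
which gives one inequality. For the other put $g_0=P_2g$ and
$g_i=(P_{2^i+1}-P_{2^{i-1}+1})g$ for $i\ge1$. Then $g=\sum g_i$, and
$g_i\in\cp_j$ for $j\in I_i$. Also $\|g_i\|_p\le cE_{2^{i-1}}(g)$ for $i\ge1$.

If $q\ge1$, set $R_jg=2^{-i}g_i$ for $j\in I_i$. If $q<1$, set $R_jg=g_i$ for
$j=2^{i+1}$. All other $R_j$ are $0$. In both cases the $\ell_q$-norm of
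$(w_j\|R_jg\|_p)_{j\in I_i}$ is at most $c\,2^{i\epsilon}\|g_i\|_p$. This proves
(ii). The $R_j$ are linear, so it also proves \eqref{R-eq} in case (ii).

\medskip\noindent\emph{Step 4. Linear extension for $s>s_0$.}
Let $R_j=P_j-P_{j-1}$ and $h\in\cp_k$. Then $R_jh=0$ for $k\le j-2$. For $k\ge j-1$,
\[
 \|R_jh\|_p\le c\,(J_k/J_j)^{1/p-1/\bp}\|h\|_p .
\]
For $p\ge1$ this is Young's inequality. For $p<1$ the function
$y\mapsto e_j(x-y)h(y)$ has its spectrum in $2\Omega_{k+1}$, so
$|P_jh(x)|^p\le cJ_k^{1-p}\int|e_j(x-y)h(y)|^p\,dy$. Integrate in $x$, use
$\|e_j\|_p^p=cJ_j^{p-1}$, and treat $P_{j-1}$ likewise.

By \eqref{delta-eq} we get
\[
 w_j\|R_jh\|_p\le c\,\frac{\delta_k}{\delta_j}\,w_k\|h\|_p
 \le c\,2^{-(k-j)(s-s_0)}w_k\|h\|_p .
\]
Applied to the terms of \eqref{rep-eq}, this gives the inequality in \eqref{R-eq}.
Finally $P_Ng\to g$ in $L_{\bp}$, since \eqref{rep-eq} converges there.

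\medskip

It remains to refute \eqref{R-eq} in the other borderline cases. Let
$\varepsilon_k$ be independent random signs. By convexity, every seminorm
satisfies
\begin{equation}\label{sign-eq}
 \mathbb E\,\Bigl\|\sum_k\varepsilon_kg_k\Bigr\|\ge\|g_l\|\qquad\text{for each }l.
\end{equation}

\noindent\emph{Step 5. No linear extension in case \textup{(iii)}.}
Here \eqref{R-eq} implies $\sum_j\|R_jg\|_p\le c\|g\|_p$. We construct indices
$0=j_0<j_1<\dots$ and functions $g_k(x)=\exp(\mathrm i\xi_k\cdot x)\,e(x-x_k)$. We
take $x_k=0$ if $p<\infty$, and $x_k=(k,0,\dots,0)$ if $p=\infty$.

Given $j_{k-1}$, choose $\xi_k$ so that the spectrum of $g_k$ misses
$\Omega_{j_{k-1}}$. Then
$\|e\|_2^2=\sum_{j>j_{k-1}}\int R_jg_k\,\overline{g_k}$. By H\"older's inequality
there is a $j_k$ with $\sum_{j_{k-1}<j\le j_k}\|R_jg_k\|_p\ge c_0$, where $c_0>0$
does not depend on $k$. For $g=\sum_{k=1}^M\varepsilon_kg_k$, \eqref{sign-eq} gives
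\[
 c_0M\le\mathbb E\sum_j\|R_jg\|_p\le c\,\mathbb E\|g\|_p .
\]
The right side is $O(\sqrt M)$ for $p<\infty$, by Khintchine's inequality, and it
is $O(1)$ for $p=\infty$. This is a contradiction.

\medskip\noindent\emph{Step 6. No linear extension for $s=s_0$, $p<1$.}
Now $\delta_j\sim(1+j)^{-\kappa}$ and $w_j\sim(1+j)^\kappa J_j^{1/p-1}$. The
function $e_{i,x}=e_i(\cdot-x)$ has $\nrm{e_{i,x}}\ca\le c(1+i)^\kappa$. Assume
\eqref{R-eq}. Then, using \eqref{Nik-eq},
\[
 \|R_je_{i,x}\|_p\le c(1+|i-j|)^\kappa J_j^{1-1/p},\qquad
 \|R_je_{i,x}\|_\infty\le c(1+|i-j|)^\kappa J_j .
\]
The ellipsoid $U=\{y\mid|D_i(y-x)|<1\}$ lies in $B(x,1)$ and has measure $c/J_i$.
Hence
\[
 J_i^{1-p}\int_U|R_je_{i,x}|^p\le
 c(1+|i-j|)^{\kappa p}\min\bigl((J_j/J_i)^p,(J_i/J_j)^{1-p}\bigr).
\]
Since $p<1$, this decays geometrically in $|i-j|$. On the other hand
$|e_{i,x}|^p\le\sum_j|R_je_{i,x}|^p$ almost everywhere, and
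$J_i^{1-p}\int_U|e_{i,x}|^p$ is a positive constant. So for some $l$, independent
of $i$ and $x$, the terms with $|j-i|\le l$ contribute at least half of this
constant. By H\"older's inequality on $U$,
\begin{equation}\label{low-eq}
 \sum_{|j-i|\le l}\nrm{R_je_{i,x}}{L_1(B(x,1))}\ge c_1>0
 \qquad\text{for all }i,\ x .
\end{equation}

For $k>i$ we have $e_{i,x}=\int e_i(y-x)\,e_{k,y}\,dy$. The integral converges in
the space of Schwartz functions with spectrum in $\Omega_k$, and $R_j$ maps this
space continuously into $L_1$. Fix $z\in\Gamma$. For $x\in B(z,1)$, \eqref{low-eq}
therefore gives
\[
 c_1\le\int|e_i(y-x)|\sum_{|j-i|\le l}\nrm{R_je_{k,y}}{L_1(B(z,2))}\,dy .
\]
We integrate over $x\in B(z,1)$. Since $|D_iu|\ge|u|$, we have uniformly in $i$
\[
 \int_{B(z,1)}|e_i(y-x)|\,dx\le\int_{|u|\ge|y-z|-1}|e(u)|\,du
 \le c(1+|y-z|)^{-d-1}.
\]
Let $N>2l$ and $k>2N$, and sum over $N<i\le2N$. As the last function is
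integrable, there is a point $y=y(k,z)$ with
\begin{equation}\label{y-eq}
 \sum_{N/2\le j\le3N}\nrm{R_je_{k,y}}{L_1(B(z,2))}\ge c_2N .
\end{equation}

Let $1\le M\le N$. For $2N<k\le2N+M$ choose points $z_k$ such that the balls
$B(z_k,2)$ are disjoint, and put $g=\sum_k\varepsilon_ke_{k,y(k,z_k)}$. Then
$\nrm g\ca\le cN^\kappa M^{1/q}$. We use \eqref{sign-eq} and \eqref{y-eq} on each
ball, and then \eqref{Nik-eq} and \eqref{R-eq}. This gives
\[
 c_2NM\le\mathbb E\sum_{N/2\le j\le3N}\|R_jg\|_1
 \le cN^{1/q'-\kappa}\cdot N^\kappa M^{1/q}=cN^{1/q'}M^{1/q}.
\]
This is false for large $N$: take $M=1$ if $q<\infty$, and $M=N$ if $q=\infty$.
\qed

\subsection{The assertions in Section~\ref{char-sect}}

\subsubsection{Proof of Theorem~\ref{crit-thm}}
Write $U_j(x,\varrho)=\{x'\in\Gamma\mid|A^j(x'-x)|<\varrho\}$. Let
$d\sigma_j=J_j\,d\sigma$, which is the pull-back of the surface measure of
$\Gamma_j$. For $x=\Phi_i(y)$ and $T=T_j(y)$ consider
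\[
 \Psi(v)=A^j\Phi_i(y+Tv).
\]
As $\|T\|\le c\|A^{-j}\|$, this parametrisation of $\Gamma_j$ is defined on a
fixed ball. The map $D\Psi(0)$ is an isometry. For $l\ge2$, \eqref{mild-eq} gives
$|D^l\Psi|\le c_l\|A^j\|\,\|A^{-j}\|^l\le c_l'$.

No other part of $\Gamma_j$ comes close to $A^jx$. Indeed, let
$x'\in U_j(x,\varrho)$ with $\varrho$ small. Then $|x'-x|\le\|A^{-j}\|\varrho$, so
$x'=\Phi_i(y+Tv)$ with $|Tv|\le c\|A^{-j}\|\varrho$. Taylor's formula yields
\[
 |v|=|A^jD\Phi_i(y)Tv|\le\varrho+c\|A^j\|\,\|A^{-j}\|^2\varrho^2\le2\varrho .
\]
So in a ball of fixed radius around each of its points, $\Gamma_j$ is a graph over
the tangent plane, with all derivatives bounded uniformly in $j$. For a small
$\varrho_1\in\,]0,1[$ we obtain the following, uniformly in $j$ and $x$.
\begin{itemize}
\item[(G1)] $\sigma_j(U_j(x,\varrho))\sim1$ for each fixed $\varrho>0$. Since
 $\Jac\Psi\sim1$ and $\Jac\Phi_i\sim1$, we also have $J_j\sim|\det T|^{-1}$ on
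 $U_j(x,\varrho_1)$. Hence $\sigma(U_j(x,\varrho))\sim1/J_j(x)$ for each fixed
 $\varrho\le\varrho_1$.
\item[(G2)] The unit tangent $d$-vector $\tau_j$ of $\Gamma_j$, with a local
 choice of sign, has bounded derivatives with respect to $v$. So have the
 transition maps between the parametrisations $\Psi$.
\item[(G3)] The nearest point projection $\pi_j$ onto $\Gamma_j$ is defined in a
 tube of fixed width, and has bounded derivatives there.
\end{itemize}

Let $\zeta$ be a smooth function with $\zeta(0)=1$ and small support. By (G3),
\begin{equation}\label{Ej-eq}
 \mathcal E_jh(z)=\zeta(|z-\pi_jz|^2)\,h(A^{-j}\pi_jz)
\end{equation}
is a linear extension of $h\circ A^{-j}$. Its $C^K$-norm on $B(m,2n)$ is at most
$c\sup|h|_j$, with the supremum over the $x\in\Gamma$ with $|A^jx-m|<3n$. This
proves one half of \eqref{Ncurv-eq}. The other half is the chain rule for
$u\circ\Psi$.

For \eqref{mu-eq}, divide each unit cube into a fixed number of cubes of diameter
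$<\varrho_1$, and let $Q$ run through their images under $A^{-j}$. This changes
$\mu_j(\Gamma)$ by a bounded factor. If $x\in\Gamma\cap Q$, then $U_j(x,\varrho_1)$
contains $\Gamma\cap Q$ and is covered by boundedly many neighbours of $Q$. For
$p'<\infty$ it follows that
\[
 \mu_j(\Gamma)^{p'}\sim\int_\Gamma\sigma(U_j(x,\varrho_1))^{p'-1}d\sigma(x)
 \sim\int_\Gamma J_j^{1-p'}\,d\sigma .
\]
Here $1-p'=-p'/\bp$. For $p'=\infty$ one takes suprema instead. \qed

\subsubsection{Proof of Corollaries~\ref{par-cor} and \ref{sph-cor}}
Here $b=2^{n+1}$, and \eqref{normal-eq} gives $J_j\sim2^{jn}(|\nu'|+2^{-j})$. In
Corollary~\ref{par-cor} the criterion is therefore the integrability over $\Gamma$
of
\[
 \sum_{j\ge0}2^{-j(s-1/p)p'}(|\nu'|+2^{-j})^{-p'/p}.
\]
This sum is infinite for $s\le\frac1p$. Otherwise we split it at $2^{-j}=|\nu'|$.
It is comparable to $|\nu'|^{(s-2/p)p'}$ for $s<\frac2p$, to $1-\log|\nu'|$ for
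$s=\frac2p$, and to $1$ for $s>\frac2p$.

On the sphere $\nu'=x'$. For $p>1$ the integral of $(|x'|+2^{-j})^{1-p'}$ is
comparable to $1$, to $1+j$ or to $2^{j(p'-n)}$, according as $p'<n$, $p'=n$ or
$p'>n$. For $p\le1$ we have $\sup J_j^{-1}\sim2^{-j(n-1)}$. In all cases
$t^{-j}\mu_j(\Gamma)\sim2^{-j(s-s_1)}$, except for an additional factor
$(1+j)^{1/n}$ when $p'=n$. \qed

\subsubsection{Proof of Theorem~\ref{lin-thm}}
\emph{Step 1. The cut-offs.} For some $\epsilon\in\,]0,1]$ and all $l\ge0$,
\[
 t^{\pm l}|\Lambda^{\pm l}w|^{1/\bp}\ge c\,2^{\epsilon l}|w|^{1/\bp}
 \qquad\text{for }0\ne w\in W_\pm .
\]
The $W_+$-components of $\tau_j$ and $\tau_{j-1}$ have comparable lengths, and so
have their $W_-$-components. Hence the $W_+$-component of $\tau_j$ is bounded below
on $\supp\omega_j\cup\supp\omega_{j-1}$, where $\omega_{-1}=0$. For $j\ge1$ both
components are bounded below on $Y_j:=\supp(\omega_j-\omega_{j-1})$. By (G2) these
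bounds persist on $U_j(x,\varrho_2)$ for $x$ in the respective sets, if
$\varrho_2\le\varrho_1$ is small. We abbreviate $U_j(x)=U_j(x,\varrho_2)$. As
$J_k/J_j=|\Lambda^{k-j}\tau_j|$, we get
\begin{equation}\label{J-eq}
 t^jJ_j^{1/\bp}\le c\,2^{-\epsilon|k-j|}\,t^kJ_k^{1/\bp}\qquad\text{on }U_j(x)
\end{equation}
if $k\ge j$ and $x\in\supp\omega_j\cup\supp\omega_{j-1}$, and also if $0\le k<j$
and $x\in Y_j$.

Where $\tau\in W_-$, one has $t^{-j}J_j^{-1/\bp}\to\infty$. By (c) and
\eqref{mu-eq} these functions are bounded in $L_{p'}(\Gamma)$. So $\tau\notin W_-$
almost everywhere, and at such points $\omega_j=1$ for large $j$. For $p\le1$ we
even have $\tau\notin W_-$ everywhere, so by compactness $Y_j=\emptyset$ for large
$j$. For $p=\infty$, (c) forces $t\ge1$, hence $t>1$. Then $W_-=\{0\}$ and all
$Y_j$ are empty.

\medskip\noindent\emph{Step 2. The smoothing operators.}
Use the coordinate $v$ of the parametrisation $\Psi$ built from $\Phi_i$ at a point
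$x$, and let $\tilde g=g\circ A^{-j}\circ\Psi$. The $i$-th integral in
\eqref{S-eq}, at the point with coordinate $v$, equals
\[
 \Jac\Psi(v)\int\tilde g(v')\,\phi_0\bigl(|D\Psi(v)(v'-v)|^2\bigr)\,dv' .
\]
For $S_{j-1}$ the same formula holds with $A^{-1}\Psi$ in place of $\Psi$ in the
kernel. These kernels have uniformly bounded derivatives, and so have $\zeta_i$,
$\omega_j$ and $\omega_{j-1}$ as functions of $v$. If $\supp\phi$ is small enough,
it follows that
\begin{equation}\label{S1-eq}
 |S_jg|_j(x)+|S_{j-1}g|_j(x)\le c\int_{U_j(x)}|g|\,d\sigma_j ,
\end{equation}
where $S_{-1}=0$. By (G1) and Fubini's theorem the $S_j$ are thus uniformly bounded
on $L_1(\Gamma)$. For continuous $g$ we have $S_jg\to g$ uniformly. With Step~1
this gives
\begin{equation}\label{sum-eq}
 \sum_{j\le N}R_jg=\omega_NS_Ng\to g\quad\text{in }L_1(\Gamma),
 \qquad\text{for every }g\in L_1(\Gamma).
\end{equation}

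For $k<j$ we also have
\begin{equation}\label{S2-eq}
 |(S_j-S_{j-1})h|_j(x)\le c\,\theta^{-K(j-k)}\sup_{U_j(x)}|h|_k .
\end{equation}
Indeed, $|T_k(y)^{-1}T_j(y)v|=|A^kD\Phi_i(y)T_j(y)v|\le\theta^{k-j}|v|$. So the
derivatives of order $K$ of $\tilde h$ are bounded by the right side of
\eqref{S2-eq} on the domain of integration. The $i$-th integrals in $S_j$ and
$S_{j-1}$ both reproduce polynomials of degree $<K$ in $v$. We may therefore
replace $\tilde h$ by its Taylor remainder, and \eqref{S2-eq} follows.

\medskip\noindent\emph{Step 3. Almost orthogonality.}
We show that for all $j$, $k\ge0$,
\begin{equation}\label{ao-eq}
 t^j\cn_j(R_jh)\le c\,2^{-\epsilon|j-k|}\,t^k\cn_k(h).
\end{equation}
Let $k\ge j$. By \eqref{S1-eq}, H\"older's inequality and \eqref{J-eq},
\[
 t^j|R_jh|_j(x)\le c\,t^j\nrm h{L_{\bp}(U_j(x),\sigma_j)}
 \le c\,2^{-\epsilon(k-j)}t^k\nrm h{L_{\bp}(U_j(x),\sigma_k)} .
\]
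We have $\sigma_k(\Gamma\cap Q_{km'})\le c$ and $p\le\bp$. So the last norm is at
most $c$ times the $\ell_p$-norm of those $[h]_{km'}$ for which $Q_{km'}$ meets
$U_j(x)$. Since $A^jQ_{km'}$ has diameter at most $\sqrt n$, each $m'$ occurs for
$x$ in only boundedly many $Q_{jm}$. By \eqref{Ncurv-eq} this proves \eqref{ao-eq}.

Let $k<j$, and write
\[
 R_jh=\omega_j(S_j-S_{j-1})h+(\omega_j-\omega_{j-1})S_{j-1}h=:h'+h''.
\]
Let $\lambda_{m'}$ be the supremum of $|h|_k$ over the $x\in\Gamma$ with
$|A^kx-m'|<2n$. Then $\nrm{(\lambda_{m'})}{\ell_p}\le c\,\cn_k(h)$. By
\eqref{S2-eq} and \eqref{S1-eq},
\[
 |h'|_j\le c\,\theta^{-K(j-k)}\lambda_{m'},\qquad
 |h''|_j\le c\,\lambda_{m'}1_{Y_j}\qquad\text{on }\Gamma\cap Q_{km'} .
\]
By comparison of volumes, $Q_{km'}$ meets at most $cb^{j-k}$ of the $Q_{jm}$. Hence
$t^j\cn_j(h')\le c(2^s\theta^{-K})^{j-k}t^k\cn_k(h)$. This suffices, because
$2^s\theta^{-K}\le\frac12$.

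For $h''$ and $p<1$ or $p=\infty$, Step~1 leaves only finitely many pairs $(j,k)$,
and the same count suffices. For $1\le p<\infty$ let $N$ be the number of $Q_{jm}$
that meet $Q_{km'}\cap Y_j$. Choose a point $x$ in each of these intersections, and
let $U$ be the union of the sets $U_j(x)$. These have bounded overlap. So (G1) and
\eqref{J-eq} give
\[
 t^{jp}N\le c\,t^{jp}\sigma_j(U)\le c\,2^{-\epsilon p(j-k)}t^{kp}\sigma_k(U)
 \le c\,2^{-\epsilon p(j-k)}t^{kp}.
\]
Multiplying by $\lambda_{m'}^p$ and summing over $m'$ completes the proof of
\eqref{ao-eq}.

\medskip\noindent\emph{Step 4. Conclusion.}
Let $g=\sum h_k$ be as in Definition~\ref{A-defn}. By \eqref{S1-eq},
$R_jg=\sum_kR_jh_k$ in $C^K(\Gamma)$. So \eqref{ao-eq} gives
\[
 \nrm{(t^j\cn_j(R_jg))_j}{\ell_{q_*}}\le c\,\nrm g{\ca^s_{p,q_*}(\Gamma)} .
\]
The converse follows from \eqref{sum-eq} and the definition. Finally,
Proposition~\ref{ext-prop} with $u_{jm}=\mathcal E_jR_jg$, where $\mathcal E_j$ is
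given by \eqref{Ej-eq}, defines a bounded linear right inverse of $\gamma$. \qed

\appendix
\section{Notation}\label{notation-app}

Open balls are denoted by $B(x,\varrho)$, and the quasi-norm of a space $Y$ by
$\nrm\cdot Y$. The norm of $C^K$ is the supremum of all derivatives of order
$\le K$. The bounded, uniformly continuous functions form $C_{\mathrm b}$. The
spectrum of $u$ is the support of $\hat u$, where
$\hat u(\xi)=\int\exp(-\mathrm ix\cdot\xi)u(x)\,dx$. Constants $c$ may depend on
$A$, $\Gamma$ and the parameters, but not on the levels or the functions. The sign
$\sim$ means a two-sided estimate with such constants.

For expansive $A$, the Euclidean norm $(\sum_{k\ge0}|A^{-k}x|^2)^{1/2}$ is
stretched by $A$ by at least a factor $\theta>1$. We fix a Euclidean norm with this
property, denote it by $|\cdot|$, and use orthonormal coordinates. In all examples
above the standard norm has the property.

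\section{Anisotropic function spaces}\label{spaces-app}

Let $\psi\in\cs(\rn)$ have its spectrum in the unit ball, with $\hat\psi(\xi)=1$
for $|\xi|\le1/\theta$. Put $\varphi=\psi-b^{-1}\psi(A^{-1}\cdot)$,
$\Delta_0f=\psi*f$, and $\Delta_jf=b^j\varphi(A^j\cdot)*f$ for $j\ge1$. The spaces
consist of the $f\in\cs'(\rn)$ with finite quasi-norms
\[
 \nrm f\bspq=\nrm{(2^{js}\Delta_jf)_j}{\ell_q(L_p)},\qquad
 \nrm f\fspq=\nrm{(2^{js}\Delta_jf)_j}{L_p(\ell_q)} .
\]
They are the inhomogeneous spaces of M.~Bownik \cite{Bo} and of M.~Bownik and
K.-P.~Ho \cite{BH}, whose smoothness index is $s/\log_2b$. They are quasi-Banach
spaces, independent of $\psi$ and continuously embedded in $\cs'$.

Let $\cm f(x)=\sup_{j\in\mathbb Z}b^j\int_{|A^j(x-y)|<1}|f(y)|\,dy$. Let
$\mathbf X$ be $\ell_q(L_p)$, or $L_p(\ell_q)$ with $p<\infty$. The
Hardy--Littlewood and Fefferman--Stein inequalities for $\cm$ (see
\cite[Sect.~2]{BH}) state that
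\begin{equation}\label{FS-eq}
 \nrm{((\cm|g_j|^r)^{1/r})_j}{\mathbf X}\le c\,\nrm{(g_j)_j}{\mathbf X}
 \qquad\text{for }0<r<\min(p,q).
\end{equation}
One has $(1+|z|)^{-L}\le c\sum_{k\ge0}\theta^{-kL}1_{\{|A^{-k}z|<1\}}$. For
$\theta^L>b$ this gives
\begin{equation}\label{M-eq}
 b^j\int|f(y)|(1+|A^j(x-y)|)^{-L}\,dy\le c\,\cm f(x).
\end{equation}

Nikol'skij's inequality \cite[1.3.2, 1.4.1]{T1} states that
$\nrm{D^\beta u}{L_{p_2}}\le c\nrm u{L_{p_1}}$ for $0<p_1\le p_2\le\infty$, if the
spectrum of $u$ lies in a fixed compact set. If $u\in\cs'$ has its spectrum in the
unit ball, it implies
\begin{equation}\label{P-eq}
 \nrm u{C^K(B(z,\varrho))}^r\le c\int|u(y)|^r(1+|z-y|)^{-L}\,dy
\end{equation}
in any dimension and for any fixed $r$, $\varrho$, $L\in\,]0,\infty[$. To see this,
apply the inequality to $u\,\eta(\cdot-z)$, where $\eta\in\cs$ has compact spectrum
and no zeros in the closure of $B(0,\varrho)$.

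\end{document}
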